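# Medium-induced QCD cascades: exact soft spectrum and cutoff dependence of the broadening during branching

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the BDIM equation with the full splitting kernel, momentum transfer during branching and screened Coulomb scattering. We construct its exact constant-flux solution and prove that it describes the soft gluons at any fixed time. We show that the broadening during branching, so far obtained for this equation by Monte Carlo methods, has no limit when the cutoff $\epsilon$ on soft emissions is removed. Up to an error $O(1/\ln(1/\epsilon))$, it is a diffusion with a coefficient proportional to $\bar\alpha\hat q\ln(1/\epsilon)$. We also determine the order of accuracy of the diffusive approximation and explain the very large $\hat q$ that it appeared to require.

## 1 Introduction

An energetic parton crossing quark–gluon plasma scatters elastically and radiates through the BDMPS-Z mechanism [1]. The resulting cascade obeys the equation of Blaizot, Dominguez, Iancu and Mehtar-Tani (BDIM) [2]. Its known analytic solutions use two simplifications: the branching is collinear, and the splitting kernel is reduced to its end-point singularities. The energy spectrum is then known in closed form [3], the mean squared transverse momentum as a double integral [4], and the angular distribution of soft gluons as a series in the number of collisions [5]; see also [6].

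Beyond these simplifications the equation has been solved numerically. Blanco, Kutak, Płaczek, Rohrmoser and Straka [7], extending [8], kept the momentum transfer during branching and found that it adds a sizeable broadening. They also found that a Gaussian ansatz fails, and that diffusion mimics Coulomb scattering only when $\hat q$ is raised from $1$ to about $1500\,\mathrm{GeV^2/fm}$. Later work added quarks [9], exclusive showers [10] and, for collinear branching, an expanding medium [11].

It is also known that the recoil from soft emissions gives logarithmically divergent corrections to the broadening. At leading logarithmic accuracy they can be absorbed into $\hat q$ [2, 12, 13]. To our knowledge, this has not been turned into a controlled statement about the solutions of the equation of [7].

Here we treat that equation analytically, with neither simplification. We solve it exactly in the soft region and compute the broadening during branching to all orders. This broadening turns out to be set by the numerical regulator. Away from the soft region we reduce the equation to a diffusive one, with explicit coefficients and error bounds.

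Section 2 contains the equation and its solution. Section 3 assesses the collinear, diffusive and Gaussian approximations, and Section 4 concludes. The proofs are in Appendices A–C. All numbers quoted as ours are evaluations of the displayed formulas; no simulation is involved.

## 2 BDIM equation with momentum transfer and its soft-gluon solution

Let $D(x,\mathbf k,t)$ be the energy distribution of gluons with energy fraction $x$ and transverse momentum $\mathbf k$, in a jet of energy $E$. Initially $D=\delta(1-x)\delta(\mathbf k)$. With the regulator used in [7], the equation is

$$
\begin{aligned}
\partial_tD={}&\frac1{t^*}\int_0^{1-\epsilon}\!dz\,\mathcal K(z)\left[\sqrt{\frac zx}\int d^2\mathbf q\,P(\mathbf k-z\mathbf q)\,D\!\left(\frac xz,\mathbf q,t\right)-\frac z{\sqrt x}D(x,\mathbf k,t)\right]\\
&+\int\frac{d^2\mathbf l}{(2\pi)^2}\,w(\mathbf l)\,\big[D(x,\mathbf k-\mathbf l,t)-D(x,\mathbf k,t)\big],
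\end{aligned}\tag{1}
$$

where

$$
\mathcal K(z)=\frac{f(z)^{5/2}}{[z(1-z)]^{3/2}},\qquad f(z)=1-z+z^2,\qquad \frac1{t^*}=\bar\alpha\sqrt{\frac{\hat q}E},\qquad\bar\alpha=\frac{\alpha_sN_c}{\pi}.\tag{2}
$$

We set $\tau=t/t^*$ and $L=\ln(1/\epsilon)$, and assume $0<\epsilon\le10^{-2}$.

The function $P(\mathbf Q)$ is the normalised, isotropic distribution of the momentum transfer in a branching. The variable $a=\mathbf Q^2/2k_{br}^2$ has a weight proportional to $e^{-a}\sin a$. Here $k_{br}^2=\sqrt{xE\hat q}\;v(z)$, with $v(z)=\sqrt{(1-z)f(z)}\le1$. Writing $a_j=\langle a^j\rangle$, the Fourier transform of $P$ at the conjugate distance $r$ is $g(k_{br}^2r^2/2)$, with

$$
g(u)=\big\langle J_0(2\sqrt{au})\big\rangle=\sum_{j\ge0}\frac{a_j(-u)^j}{j!^2}.\tag{3}
$$

Our results cover both versions of the weight:

- If all $a>0$ are allowed, then $g(u)=e^{-u/2}[\cos(u/2)-\sin(u/2)]$ and $a_1=1$.
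- If $a<\pi$, as in the algorithms of [7, 10], then $a_1=1+\pi/(e^\pi+1)\simeq1.130$.

In both cases $|g(u)|<1$ for $u>0$, and $g=O(u^{-1/4})$ at large $u$. Together with Eq. (3), this gives constants $C$ and $0<c\le1$ such that, for all $u\ge0$,

$$
|g(u)|,\ e^{-a_1u}\le(1+u)^{-c},\qquad|1-g(u)|\le Cu,\qquad|g(u)-e^{-a_1u}|\le Cu^2.\tag{4}
$$

The two collision kernels of [7] can be written together as

$$
w(\mathbf l)=\frac{4\pi\hat q_c\,\theta(l-q_{\min})}{l^2(l^2+m^2)},\qquad\sigma(r)=\int\frac{d^2\mathbf l}{(2\pi)^2}\,w(\mathbf l)\,[1-J_0(lr)].\tag{5}
$$

Out of equilibrium, $m=0$ and $\hat q_c=4\pi\alpha_s^2N_cn$, with $n$ the density of scatterers. In equilibrium, $m=m_D$ and $\hat q_c=\alpha_sm_D^2T$. With $\mu^2=q_{\min}^2+m^2$, both have an everywhere convergent expansion (Appendix A):

$$
\sigma(r)=\sum_{j\ge1}(\sigma_j+\sigma_j'\partial_p)(\mu r)^p\Big|_{p=2j}=\frac{\hat q_cr^2}4\left[\ln\frac4{\mu^2r^2}+2-2\gamma_E\right]+O(r^4\ln r).\tag{6}
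$$

Diffusion with a coefficient $\hat q_d$ corresponds to $\sigma=\hat q_dr^2/4$.

Let $F(x,r,t)=\int d^2\mathbf k\,e^{-i\mathbf k\cdot\mathbf r}D$, so that $F(x,0,t)=D(x,t)$ is the energy spectrum. For $R=\sqrt xF$, Eq. (1) becomes

$$
\sqrt x\,\partial_\tau R(x,r)=\int dz\,\nu(z)\left[g\big(uv(z)\big)R\!\left(\frac xz,zr\right)-R(x,r)\right]-t^*\sqrt x\,\sigma(r)R(x,r),\tag{7}
$$

where $u=\tfrac12r^2\sqrt{xE\hat q}$ and $\nu(z)=z\mathcal K(z)$ for $0<z<1-\epsilon$, with $\nu=0$ elsewhere. We shall need

$$
\Lambda=\int dz\,\nu,\qquad\phi(s)=\int dz\,\nu\,(1-z^s),\qquad A_j(s)=\int dz\,\nu\,v^jz^s,\tag{8}
$$

and a measure of the total amount of broadening at $(x,r)$,

$$
\eta(x,r)=u+t^*\sqrt x\,\sup_{0<\lambda\le1}\lambda^{-3/2}\sigma(\lambda r).\tag{9}
$$

A constant energy flux corresponds to $D(x)\propto x^{-1/2}$, that is, to constant $R(x,0)$ [3]. The first result gives the transverse structure of this state.

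**Result 1.** *Eq. (7) on $0<x<\infty$ has exactly one bounded, time-independent solution $\Psi$ with $\Psi(x/Z,Zr)\to1$ as $Z\to0$. It is*

$$
\Psi(x,r)=\mathbb E\prod_{i\ge0}\frac{g\big(uZ_i^{3/2}v(z_{i+1})\big)}{1+\Lambda^{-1}t^*\sqrt{x/Z_i}\;\sigma(Z_ir)},\qquad Z_0=1,\quad Z_i=z_1\cdots z_i,\tag{10}
$$

*where the $z_i$ are independent with density $\nu/\Lambda$. It has the explicit expansion*

$$
\Psi=1+\sum_{n\ge1}\ \sum_{\text{steps }1,\dots,n}\ \prod_{i=1}^n\frac{V_i}{\phi(s_i)},\qquad s_0=0.\tag{11}
$$

*Each step has an order $j\ge1$ and is of one of two kinds:*

- *A branching step has $s_i=s_{i-1}+3j/2$ and $V_i=(-u)^ja_jA_j(s_{i-1})/j!^2$.*
- *A collision step has $s_i=s_{i-1}+p_i-1/2$ and $V_i=-t^*\sqrt x\,(\mu r)^{p_i}$. The operator $\sigma_j+\sigma_j'\partial_{p_i}$ acts on the whole product, and $p_i$ is then set to $2j$.*

*The series converges absolutely for every $u$, provided that*

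$$
t^*\sqrt x\,\|\sigma\|_r<\Lambda,\qquad\|\sigma\|_r=\sum_j\Big[|\sigma_j|(\mu r)^{2j}+2|\sigma_j'|\max_\pm(\mu r)^{2j\pm1/2}\Big].
$$

The last condition is mild, since $\Lambda\simeq2/\sqrt\epsilon$ and Ref. [7] takes $\epsilon=10^{-6}$. The expansion in collisions follows the idea of [5], where $g=1$ and $f=1$.

The stationary solution also describes the cascade started by a single gluon.

**Result 2.** *For $t>0$ there is a constant $C$, depending only on $\epsilon$ and $\tau$, such that for all $x<1/2$, all $r$ and every collision term above,*

$$
\left|\frac{F(x,r,t)}{D(x,t)}-\Psi(x,r)\right|\le C\,\eta(x,r)\,\sqrt x\,\ln\frac1x.\tag{12}
$$

Because $C$ does not depend on $\sigma$, the bound remains informative when collisions and branchings are equally important.

The one-step terms of Eq. (11) compare the two sources of broadening directly:

$$
1-\Psi=\frac{t^*\sqrt x\,r^2}{4\phi(\frac32)}\left\{\hat q_c\left[\ln\frac4{\mu^2r^2}+2-2\gamma_E+\frac{2\phi'(\frac32)}{\phi(\frac32)}\right]+\hat q_{br}\right\}+O(r^4\ln^2r).\tag{13}
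$$

The contribution of the branching is

$$
\boxed{\ \hat q_{br}=2a_1\bar\alpha\hat q\int_0^{1-\epsilon}\frac{f(z)^3\,dz}{\sqrt z\,(1-z)}=2a_1\bar\alpha\hat q\left[\ln\frac4\epsilon-\frac{5822}{3465}+O(\epsilon)\right].\ }\tag{14}
$$

The coefficient of $r^2\ln r$, which represents the Coulomb tail, is unaffected by the momentum transfer during branching.

The origin of $\ln\epsilon$ is simple. Emissions occur at a rate proportional to $(1-z)^{-3/2}$, and each gives $\mathbf Q^2\propto(1-z)^{1/2}$. The energy spectrum is insensitive to them, but their recoils add up logarithmically.

The parameters of [7] are $\bar\alpha=0.3$, $\hat q=1\,\mathrm{GeV^2/fm}$, $E=100\,\mathrm{GeV}$ and $\epsilon=10^{-6}$, with $a<\pi$. They give $\hat q_{br}\simeq9.2\,\mathrm{GeV^2/fm}$. About two thirds of this comes from gluons carrying less than 1% of their parent's energy. The default value $\epsilon=10^{-4}$ of the program [10] lowers $\hat q_{br}$ by $3.1\,\mathrm{GeV^2/fm}$.

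For $\sigma=\hat q_dr^2/4$, including $\hat q_d=0$, we obtain every moment of the soft distribution. Put $\kappa=\hat q_d/(2\bar\alpha\hat q)$ and $\Psi=\sum_nc_n(-u)^n$, with $c_0=1$. Eq. (7) gives

$$
\phi\!\left(\tfrac{3n}2\right)c_n=\kappa\,c_{n-1}+\sum_{j=1}^n\frac{a_j}{j!^2}A_j\!\left(\tfrac{3(n-j)}2\right)c_{n-j},\qquad\langle\mathbf k^{2n}\rangle=n!^2\big(2\sqrt{xE\hat q}\big)^nc_n.\tag{15}
$$

In particular,

$$
\langle\mathbf k^2\rangle=\frac{\hat q_d+\hat q_{br}}{\phi(\frac32)}\,t^*\sqrt x,\qquad\phi(\tfrac32)\xrightarrow{\epsilon\to0}2.911.\tag{16}
$$

Setting $f=1$ and dropping $\hat q_{br}$ gives $\phi(\frac32)=4$, the result of [4, 5]. The full splitting kernel alone raises that result by 37%.

As $\epsilon\to0$, we have $A_1(s)=L+\mathrm{const}(s)+O(\epsilon)$. The functions $\phi(s)$ and $A_{j\ge2}(s)$ reach finite limits, up to $O(\sqrt\epsilon)$. Induction in Eq. (15) then gives

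$$
c_n=\Pi_n(\kappa+a_1L)+O\big(\sqrt\epsilon\,(\kappa+L)^n\big),
$$

with $\Pi_n$ a polynomial of degree $n$ that does not depend on $\epsilon$. Thus all powers of $L$, leading or not, are absorbed in every moment by one shift of $\hat q_d$.

The cutoff dependence can also be seen at finite time, with explicit constants.

**Result 3.** *Let $w=0$ and $\ell=A_1(\frac12)=L-\frac{19}{15}+O(\epsilon)$. For all $t>0$,*

$$
\ell\,(1-4.24\,\tau)-0.62\ \le\ \frac1{2a_1\bar\alpha\hat qt}\int dx\int d^2\mathbf k\;\mathbf k^2D\ \le\ \ell.\tag{17}
$$

Take the parameters of [7] and $t=1\,\mathrm{fm}$, so that $\tau=0.0675$. The second moment then lies between $5.6$ and $8.6\,\mathrm{GeV^2}$. It is below $5.4\,\mathrm{GeV^2}$ for $\epsilon=10^{-4}$, and below $2.3\,\mathrm{GeV^2}$ for $\epsilon=10^{-2}$.

## 3 Accuracy of the approximations to the BDIM equation

We consider the three approximations examined in [7]:

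- The collinear approximation sets $g=1$. We denote its solution, with the same $\epsilon$ and a collision term $\sigma$, by $D_{\rm col}[\sigma]$.
- The diffusive approximation is $D_{\rm col}[\hat q_dr^2/4]$.
- The Gaussian approximation [4] multiplies the energy spectrum by a Gaussian, whose width is patched together from limiting cases.

Fix $0<x_0<1$. We compare two solutions at time $t$ through

$$
\|D-D'\|=\sup_r\int_{[x_0,1]}dx\,|F(x,r,t)-F'(x,r,t)|.\tag{18}
$$

In this section $C$ depends only on $x_0$.

**Result 4.** *Let $\hat q_L=2a_1\bar\alpha\hat qL$. For every $t>0$ and every collision term,*

$$
\big\|D-D_{\rm col}[\sigma+\hat q_Lr^2/4]\big\|\le\frac{C\,(1+\tau^{-1/2})}{L}.\tag{19}
$$

It follows that the regulator in Eq. (1) cannot be removed, although Appendix A of [7] refers to the limit $\epsilon\to0$. Indeed, for every $r\neq0$,

$$
\int_{[x_0,1]}dx\,|F|\le e^{-\hat q_Lt\,x_0^2r^2/4}+\frac{C(1+\tau^{-1/2})}L\longrightarrow0 .
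$$

At $r=0$, however, this integral is at least $1-\pi\tau/(1-x_0)$ for every $\epsilon$ (Appendix B). The energy remains at finite $x$ but escapes to infinite transverse momentum.

Result 4 also accounts for the wide, nearly Gaussian distribution found in [7] in the absence of collisions. The divergence is a property of Eq. (1). In QCD it is cut off where emissions become incoherent, and single hard scatterings supply a second logarithm that this kernel does not contain [2, 12].

We turn to the diffusive approximation. Suppose $\hat q_ct/\mu^2\ge e$, and define the Molière parameter [14] as the root $B\ge1$ of

$$
B-\ln B=\ln(\hat q_ct/\mu^2).\tag{20}
$$

**Result 5.** *For both kernels in Eq. (5),*

$$
\big\|D_{\rm col}[\sigma]-D_{\rm col}[\hat q_cB\,r^2/4]\big\|\le\frac CB.\tag{21}
$$

*At fixed $\epsilon$, $\tau$ and $x_0$, no choice of diffusion coefficient gives an error $o(1/B)$ as $B\to\infty$. For the complete equation,*

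$$
\big\|D-D_{\rm col}[(\hat q_cB+\hat q_L)\,r^2/4]\big\|\le C\left(\frac1B+\frac{1+\tau^{-1/2}}L\right).\tag{22}
$$

The diffusive approximation is therefore asymptotically exact, provided its coefficient is taken from the collision kernel. In [7] a single parameter, which we call $\hat q'$, controls both diffusion and branching, and solutions are compared at equal $\tau$. At fixed $\tau$, the diffusive solution depends on the medium only through $\hat q_dt^*$. For a single parameter this product is $\sqrt{E\hat q'}/\bar\alpha$. Equating it to $\hat q_cB\,t^*$ gives

$$
\hat q'=\frac{(\hat q_cB)^2}{\hat q}.\tag{23}
$$

The values $n=0.243\,\mathrm{GeV^3}$, $q_{\min}=0.1\,\mathrm{GeV}$ and $t=1\,\mathrm{fm}$ of [7] give $\hat q_c=4.58\,\mathrm{GeV^2/fm}$ and $B=8.24$. Hence $\hat q'\simeq1.4\times10^3\,\mathrm{GeV^2/fm}$, compared with the $1500\,\mathrm{GeV^2/fm}$ found there numerically. The agreement is closer than the $O(1/B)$ accuracy guarantees. The large value arises because the collision kernel corresponds to about $38\,\mathrm{GeV^2/fm}$ rather than to $1\,\mathrm{GeV^2/fm}$, and the comparison at equal $\tau$ squares this mismatch.

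Finally, the Gaussian shape is not recovered at small $x$ even when diffusion dominates. Eq. (15) gives

$$
\frac{\langle\mathbf k^4\rangle}{2\langle\mathbf k^2\rangle^2}\longrightarrow\frac{2\phi(\frac32)}{\phi(3)}\simeq1.34\qquad(\epsilon\to0),
$$

whereas a Gaussian gives $1$. The width of the Gaussian ansatz can nevertheless be made exact within the model for which it was proposed.

**Result 6.** *In the diffusive approximation with $f=1$ and $\epsilon\to0$, for all $0<x<1$ and $t>0$,*

$$
\langle\mathbf k^2\rangle=\hat q_dt\,x+\frac{\hat q_dt^*}4\sqrt x\,(1-x)^{3/2}\left[\mathcal E\!\left(\tau\sqrt{\frac{\pi x}{1-x}}\right)-\mathcal E\!\left(\tau\sqrt{\frac\pi{x(1-x)}}\right)\right],\tag{24}
$$

*where $\mathcal E(y)=e^{y^2}\operatorname{erfc}y$.*

The limits $\tau\to0$ and $x\to0$ give $\hat q_dt(1+x^2)/2$ and $\hat q_dt^*\sqrt x/4$, the two branches of the ansatz in [4]. At fixed $x$ and large $t$ the width does not saturate, but grows as $\hat q_dt\,x$.

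## 4 Conclusions and outlook

We have obtained the exact soft-gluon solution of the BDIM equation with the full kernel, momentum transfer during branching and Coulomb scattering. The broadening during branching is given by Eq. (14). It grows without bound as the regulator is removed, so $\epsilon$ must be treated as a physical parameter or absorbed into the diffusion coefficient. At finite $x$ the equation reduces to diffusion with the coefficient $\hat q_cB+\hat q_L$, up to inverse logarithms.

Two limitations should be kept in mind. The constant in Result 2 has not been shown to be uniform in $\epsilon$, and we have not evaluated the constants in Results 4 and 5. These three results are therefore asymptotic, while Results 1, 3 and 6 apply directly at given parameter values.

Natural next steps are the quark–gluon system of [9] and the recently computed splitting kernels of [15]. A simple numerical test would be to vary $\epsilon$ in the existing programs and compare with Eqs. (14) and (17).

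## Appendix A: Construction of the soft solution

The products below are related to exponential functionals of Lévy processes [16], but no result from that theory is needed.

**Collision term.** For $m=0$, the standard Bessel integrals give

$$
\sigma=\frac{\hat q_cr^2}4\left[\ln\frac4{\mu^2r^2}+2-2\gamma_E\right]+\frac{\hat q_c}{\mu^2}\sum_{j\ge2}\frac{(-\mu^2r^2/4)^j}{(j-1)\,j!^2}.
$$

For $m>0$,

$$
\sigma=\frac{2\hat q_c}{m^2}\left[K_0(mr)+\ln\frac{mr}2+\gamma_E\right]-\hat q_c\int_0^{q_{\min}^2}\frac{dl^2\,[1-J_0(lr)]}{l^2(l^2+m^2)}.
$$

Expanding the Bessel functions yields Eq. (6).

**Proof of Result 1.** The stationary form of Eq. (7) is

$$
\big(\Lambda+t^*\sqrt x\,\sigma(r)\big)\Psi(x,r)=\int dz\,\nu\,g(uv)\,\Psi(x/z,zr).\tag{A1}
$$

Under $(x,r)\to(x/Z,Zr)$ with $Z\le1$, we have $u\to Z^{3/2}u$ and

$$
\eta(x/Z,Zr)\le Z\,\eta(x,r).\tag{A2}
$$

By Eq. (4), the $i$-th factor in Eq. (10) has modulus at most $1$ and differs from $1$ by at most $C\eta Z_i\le C\eta(1-\epsilon)^i$. The product therefore converges, and

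$$
|\Psi|\le1,\qquad|1-\Psi|\le C\eta,\tag{A3}
$$

with $C$ independent of $\sigma$. Separating the first factor shows that $\Psi$ solves Eq. (A1). Conversely, iterating Eq. (A1) for any admissible solution gives Eq. (10) by dominated convergence.

For the series, write the derivatives $\partial_{p_i}$ as Cauchy integrals over $|p_i-2j|=1/2$. Then $\operatorname{Re}s_i\ge i$, so that

$$
|\phi(s_i)|\ge\phi(i),\qquad|A_j(s_{i-1})|\le\Lambda(1-\epsilon)^{i-1}.
$$

The $n$-step terms are thus bounded in total by

$$
\prod_{i=1}^n\frac{\Lambda(1-\epsilon)^{i-1}\sum_{j\ge1}|a_j|u^j/j!^2+t^*\sqrt x\,\|\sigma\|_r}{\phi(i)}.
$$

Since $\phi(i)\to\Lambda$, the ratio test gives convergence. The bound decreases to zero along $(x/Z,Zr)$, so the sum has the required limit.

An $n$-step monomial $M$ obeys $M(x/z,zr)=z^{s_n}M(x,r)$. Hence $\int dz\,\nu\,[M(x,r)-M(x/z,zr)]=\phi(s_n)M$, which cancels its last denominator. Summing over the last step leaves

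$$
\int dz\,\nu\,[g(uv)-1]\,\Psi(x/z,zr)-t^*\sqrt x\,\sigma\Psi .
$$

This is Eq. (A1). The uniqueness argument involves only the curve $(x/Z,Zr)$, so it identifies the series with Eq. (10). ∎

**Constants.** We have $\nu v=f^3/[\sqrt z(1-z)]$ and

$$
\frac{1-f^3}{1-z}=3z-3z^2(1-z)+z^3(1-z)^2.
$$

The integral of this polynomial over $(0,1)$ is $19/15$. With the weight $z^{-1/2}$ it is $2-\frac{12}{35}+\frac{16}{693}=\frac{5822}{3465}$. This gives $\ell$ and Eq. (14).

At $\epsilon=0$, expanding $f^{5/2}$ in powers of $z(1-z)$ gives

$$
\phi(s)=\frac{2\sqrt\pi\,\Gamma(s+\frac12)}{\Gamma(s)}+\sum_{j\ge1}(-1)^j\binom{5/2}j\Big[\beta(j+\tfrac12,j-\tfrac12)-\beta(j+s+\tfrac12,j-\tfrac12)\Big],
$$

where $\beta$ is Euler's beta function. Thus

$$
\begin{aligned}
\phi(\tfrac32)&=4-1.2603+0.1777-0.0062-0.0002-\dots\simeq2.911,\\
\phi(3)&=5.8905-1.7794+0.2474-0.0085-0.0002-\dots\simeq4.350.
\end{aligned}
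$$

The first term is an upper bound for all $\epsilon$, because $f\le1$. In particular $\phi(1)\le\pi$ and $\phi(\frac52)\le16/3$.

**Proof of Result 2.** Remove the unbranched component $\delta(1-x)e^{-\Lambda\tau-t\sigma(r)}$ from $R$, and let $\rho(x,\tau)$ be the remainder at $r=0$. Put $h(z)=\sqrt z\,\nu(z)$ and $H=\sup h$. Then

$$
\partial_\tau\rho=x^{-1/2}\int dz\,\nu\,[\rho(x/z)-\rho(x)]+h(x)e^{-\Lambda\tau},\tag{A4}
$$

with $\rho=0$ at $\tau=0$ and for $x>1$.

*Step 1: bounds on $\rho$.* Let $Y_s$ be the process that starts at $x$ and jumps from $y$ to $y/z$ at the rate $\nu(z)\,dz/\sqrt y$. Duhamel's formula gives

$$
\rho(x,\tau)=\int_0^\tau ds\,e^{-\Lambda(\tau-s)}\,\mathbb E\,h(Y_s).
$$

Therefore $0\le\rho\le H/\Lambda$ and $|\partial_\tau\rho|\le H$.

On $(0,1-\epsilon)$ we have $h\ge f\ge3/4$. The rate at which $Y$ leaves this interval is at most $2H/\sqrt{1-\epsilon}\le3H$. So for $x<1/2$,

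$$
\rho(x,\tau)\ge\tfrac34\,\tau\,e^{-(\Lambda+3H)\tau}.\tag{A5}
$$

*Step 2: regularity of $\rho$ at small $x$.* Write Eq. (A4) as

$$
\Lambda\rho(x)-\int dz\,\nu\,\rho(x/z)=\sqrt x\,S(x),
$$

where $|S|\le2H$ and $S=0$ for $x>1$. Define

$$
N(z)=\int_0^z\nu=2\sqrt z\,\bar h(z),\qquad\bar h(z)=\int_0^1d\xi\,h(z\xi^2).
$$

Integrating with the measure $dx/x$ from $x$ to $\infty$ gives

$$
\int_x^\infty\frac{dy}y\,N(x/y)\,\rho(y)=\int_x^\infty\frac{dy}{\sqrt y}\,S(y).
$$

Set $\rho(y)=\rho_0+\sqrt y\,\chi(y)$, with $\rho_0$ fixed by $\rho_0\int_0^1N\,dz/z=\int_0^\infty S\,dy/\sqrt y$. Then

$$
\int_x^\infty\frac{dy}y\,\bar h(x/y)\,\chi(y)=-\bar S(x),\qquad\bar S(x)=\frac1{2\sqrt x}\int_0^x\frac{dy}{\sqrt y}\,S(y),\qquad|\bar S|\le2H.
$$

Applying $-x\,d/dx$ yields, except at the single discontinuity $x=1-\epsilon$,

$$
\bar h(1)\chi(x)-\int_0^1dz\,\bar h'(z)\,\chi(x/z)=\tfrac12(S-\bar S).\tag{A6}
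$$

Since $\bar h(0)=1$, we have $\bar h(1)-\int_0^1|\bar h'|=1-2\delta$, where $\delta$ is the total decrease of $\bar h$ on $(0,1)$. We bound $\delta$ on two intervals.

- On $(0,1-\epsilon)$, the total decrease of $\bar h$ is at most that of $h$. The sign of $h'$ is that of $-7z^2+12z-2$, so $h$ decreases only on an initial interval inside $(0,1/5)$. Since $h(0)=1$ and $h\ge1-z$, the decrease is at most $1/5$.
- On $(1-\epsilon,1)$, we have $\bar h=\Lambda/(2\sqrt z)$ and $\Lambda\le2\sqrt{(1-\epsilon)/\epsilon}$. The decrease is at most $\sqrt\epsilon\le1/10$.

Hence $1-2\delta\ge2/5$. The function $\chi$ is bounded on every interval $[x_1,\infty)$. Taking the supremum there in Eq. (A6) gives $|\chi|\le5H$, independently of $x_1$ and $\tau$. Consequently

$$
|\rho(y/z)-\rho(y)|\le C\min\big(1,\sqrt{y/z}\big).
$$

With $\nu\le H/\sqrt z$, this implies

$$
y^{-1/2}\int dz\,\nu\,|\rho(y/z)-\rho(y)|\le C\ln(e/y),\qquad y\le1.\tag{A7}
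$$

*Step 3: comparison.* Fix $(x,r)$ and restrict all functions to the curve $(y,rx/y)$, $y\ge x$, on which Eq. (7) closes. Write that equation as $\partial_\tau R=\mathcal LR$, so that $\mathcal L\Psi=0$. For the remainder $R$ defined above, $\Delta=R-\rho\Psi$ vanishes at $\tau=0$ and for $y>1$. Using Eq. (A4), we find

$$
\begin{aligned}
(\partial_\tau-\mathcal L)\Delta={}&h(y)e^{-\Lambda\tau}\big[g(u_yv(y))\,e^{-t\sigma(rx)}-\Psi(y)\big]\\
&+y^{-1/2}\int dz\,\nu\,[\rho(y/z)-\rho(y)]\,\big[g(u_yv(z))\Psi(y/z)-\Psi(y)\big],
\end{aligned}
$$

where $u_y=u\,(x/y)^{3/2}$.

We have $t\sigma(rx)\le\tau x\,\eta(x,r)$. By Eqs. (4), (A2) and (A3), both brackets containing $\Psi$ are at most $C\eta(x,r)\,x/y$ in modulus. By Eq. (A7), the right-hand side is then bounded by $C\eta\,(x/y)\ln(e/x)$.

Since $|g|\le1$ and $\sigma\ge0$, the propagator of $\mathcal L$ is dominated in modulus by that of $Y$. After $i$ jumps, $Y=x/Z_i$, and it stays there for a mean time $\sqrt{x/Z_i}/\Lambda$. Hence

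$$
\mathbb E\int_0^\infty ds\,\frac x{Y_s}=\frac{\sqrt x}\Lambda\sum_{i\ge0}\mathbb E\sqrt{Z_i}=\frac{\sqrt x}{\phi(\frac12)}.
$$

So $|\Delta(x)|\le C\eta\sqrt x\ln(e/x)$. Dividing by $\rho$ and using Eq. (A5) proves Eq. (12). ∎

## Appendix B: Path-average method

Let $x_s$ start at $1$ and jump from $x$ to $zx$ at the rate $\nu(z)\,dz/\sqrt x$. Let $z_i$ be its jump fractions up to the time $\tau$, and $x_i$ its value just after the $i$-th jump. Iterating Eq. (1), as in the Monte Carlo solutions [7–9], and taking the Fourier transform gives

$$
F(x,r,t)=\mathbb E\Big[\delta(x-x_\tau)\,e^{-\Sigma}\prod_ig(\zeta b_i)\Big],\qquad\Sigma=t^*\!\int_0^\tau ds\,\sigma\!\left(\frac{rx_\tau}{x_s}\right).\tag{B1}
$$

Here $\zeta=\frac12\sqrt{E\hat q}\,r^2x_\tau^2$ and $b_i=v(z_i)\,x_i^{-3/2}$. The law of the path is the same for all the equations being compared. It is therefore enough to compare the weights on the event $\Omega=\{x_\tau\ge x_0\}$.

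The path obeys $\partial_\tau\mathbb E\,x_\tau=-\phi(1)\,\mathbb E\sqrt{x_\tau}\ge-\pi$. Thus $\mathbb E\,x_\tau\ge1-\pi\tau$, and Markov's inequality gives $\mathbb P(\Omega)\ge1-\pi\tau/(1-x_0)$.

**Proof of Result 3.** For a given path, the mean of $\mathbf k^2$ is $2a_1\sqrt{E\hat q}\,X$, with $X=x_\tau^2\sum_ib_i$. At a jump, $X\to z^2X+\sqrt{zx}\,v(z)$. Since $z_i\le1-\epsilon$, the ratio $X/\sqrt{x_\tau}$ is bounded by a geometric series. So $X$ vanishes on reaching $x=0$, and there is no boundary term in

$$
\begin{aligned}
\partial_\tau\mathbb EX&=\ell\,\mathbb P(x_\tau>0)-\phi(2)\,\mathbb E[X/\sqrt{x_\tau};\,x_\tau>0],\\
\partial_\tau\mathbb E[X\sqrt{x_\tau}]&=A_1(1)\,\mathbb E\sqrt{x_\tau}-\phi(\tfrac52)\,\mathbb EX.
\end{aligned}
$$

The first equation gives $\mathbb EX\le\ell\tau$. Insert this and $\mathbb E\sqrt{x_\tau}\ge1-\pi\tau$ into the second. Using $A_1(1)\le\ell$, we find

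$$
\mathbb EX\ge\mathbb E[X\sqrt{x_\tau}]\ge\tau\Big[A_1(1)-\big(\tfrac\pi2+\tfrac83\big)\ell\tau\Big].
$$

Finally, $\ell-A_1(1)\le\int_0^1dz/(1+\sqrt z)<0.62$ and $\sqrt{E\hat q}\,\tau=\bar\alpha\hat qt$. ∎

**Proof of Result 4.** Define

$$
W=\sum_ib_i,\qquad W_2=\sum_ib_i^2,\qquad I=\int_0^\tau\frac{ds}{x_s^2}\ge\tau.
$$

The added diffusion replaces $\prod_ig(\zeta b_i)$ by $e^{-a_1\zeta LI}$. We first show that, when $W>0$,

$$
\sup_{\zeta\ge0}\Big|\prod_ig(\zeta b_i)-e^{-a_1\zeta W}\Big|\le C\,\frac{W_2}{W^2}.\tag{B2}
$$

Put $\vartheta=c/(c+2)$, with $c$ from Eq. (4). If some $b_i>\vartheta W$, then $W_2/W^2>\vartheta^2$ and the bound is trivial. Otherwise, concavity gives

$$
\ln(1+\zeta b_j)\ge\frac{b_j}{\vartheta W}\ln(1+\zeta\vartheta W).
$$

It follows that $\prod_{j\ne i}(1+\zeta b_j)^{-c}\le(1+\zeta\vartheta W)^{-2}$. Replace the factors $g(\zeta b_i)$ by $e^{-a_1\zeta b_i}$ one at a time. By Eq. (4), the total change is at most $C\zeta^2W_2(1+\zeta\vartheta W)^{-2}$, which proves Eq. (B2).

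Now let $\lambda=W/(LI)$. For $\lambda\ge1/2$, we have $\sup_{y\ge0}|e^{-\lambda y}-e^{-y}|\le|\lambda-1|$. For $\lambda<1/2$, the difference of the two weights is at most $2\le4|\lambda-1|$. Using $W_2/W^2\le\sqrt{W_2}/W$, we obtain in both cases

$$
\sup_\zeta\Big|\prod_ig(\zeta b_i)-e^{-a_1\zeta LI}\Big|\le\frac{C}{LI}\Big(|W-LI|+\sqrt{W_2}\Big).\tag{B3}
$$

Define $\tilde W$, $\tilde W_2$ and $\tilde I$ by keeping only times with $x_s\ge x_0$ and jumps with $z\ge x_0$. On $\Omega$ they equal $W$, $W_2$ and $I$. The mean rate of increase of $\tilde W$ at the position $x$ is $L'/x^2$, where

$$
L'=\int_{x_0}^1dz\,\nu\,v\,z^{-3/2}=L+O(1).
$$

Thus $\tilde W-L'\tilde I$ is a martingale. Its variance is

$$
\mathbb E\tilde W_2\le\tau\,x_0^{-7/2}\int_{x_0}^1dz\,\nu\,v^2z^{-3}\le C\tau.
$$

The last bound is uniform in $\epsilon$, because $\nu v^2\sim(1-z)^{-1/2}$ is integrable. The Cauchy–Schwarz inequality and $I\ge\tau$ now bound the expectation of Eq. (B3) on $\Omega$ by $C(1+\tau^{-1/2})/L$. Since $e^{-\Sigma}\le1$, Eq. (19) follows. ∎

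**Proof of Result 5.** Splitting the integral in Eq. (5) at $l=1/r$ gives

$$
\sigma(r)=\frac{\hat q_cr^2}4\left[\ln\frac1{\mu^2r^2}+O(1)\right]\qquad(\mu r\le1),
$$

with an absolute constant in the $O(1)$ term. The region $l\ge\max(1/r,\mu)$ alone gives $\sigma(r)\ge c'\hat q_c\min(r^2,\mu^{-2})$ for all $r$, with an absolute $c'>0$.

Put $y=\hat q_cBt\,r^2$, so that $\mu^2r^2=ye^{-B}$. On $\Omega$, the diffusive counterpart of $\Sigma$ is

$$
G=\frac y{4\tau}\int_0^\tau ds\,\frac{x_\tau^2}{x_s^2},\qquad\frac{x_0^2\,y}4\le G\le\frac y4.
$$

We may assume that $B$ is large, since the claim is otherwise trivial. For $y\le B^2$,

$$
\Sigma=G\left[1-\frac{\ln y+O(1)}B\right]\ge\frac G2.\tag{B4}
$$

In this range,

$$
|e^{-\Sigma}-e^{-G}|\le Ge^{-G/2}\,\frac{|\ln y|+C}B\le\frac{C}B.
$$

For $y>B^2$, both $\Sigma$ and $G$ exceed a positive constant times $x_0^2B$, so both exponentials are $O(1/B)$. This proves Eq. (21). Combining the estimate with Eq. (B3) proves Eq. (22).

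For optimality, fix $y$ and put $K(y)=\mathbb E[Ge^{-G};\Omega]>0$, which does not depend on $B$. Eq. (B4) gives

$$
\mathbb E[e^{-\Sigma}-e^{-G};\Omega]=\frac{K(y)}B\,(\ln y+\theta)+O(B^{-2}),
$$

where $|\theta|\le C$ with $C$ independent of $y$. A diffusion coefficient $\lambda\hat q_cB$ gives the weight $e^{-\lambda G}$. Suppose its error were $o(1/B)$ along a sequence of values of $B$. Monotonicity in $\lambda$ would force $\lambda\to1$. Expanding in $\lambda-1$ would then give

$$
B(1-\lambda)=\ln y+\theta+o(1)
$$

for each fixed $y$. This is impossible for two values of $y$ whose logarithms differ by more than $2C$. ∎

## Appendix C: Second moment for the simplified kernel

For $f=1$ and $\epsilon\to0$, the energy spectrum is [3]

$$
D(x,\tau)=\frac{\tau}{\sqrt x\,(1-x)^{3/2}}\,e^{-\pi\tau^2/(1-x)}.
$$

The propagator from $y$ to $x$ is $y^{-1}D(x/y,\tau/\sqrt y)$ [4]. As a density in $U=1/x$, with $V=1/y$, it reads

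$$
\mathcal G_\tau(U|V)=\frac{\tau V}{(U-V)^{3/2}}\,e^{-\pi\tau^2UV/(U-V)},\qquad\int dU\,e^{-pU}\mathcal G_\tau(U|V)=e^{-V(\sqrt p+\sqrt\pi\tau)^2}.
$$

Eq. (B1) with $g=1$ gives $\langle\mathbf k^2\rangle=\hat q_dt^*x^2\,\mathcal M(U)/\mathcal G_\tau(U|1)$, where

$$
\mathcal M(U)=\int_0^\tau ds\int dV\,\mathcal G_{\tau-s}(U|V)\,V^2\,\mathcal G_s(V|1).
$$

This is the double integral of [4] in new variables.

Take its Laplace transform in $U$, and set $T=\sqrt\pi\tau$, $b=\sqrt p+T$ and $y=b-\sqrt\pi s$. The factor $V^2$ becomes two derivatives with respect to $y^2$ at fixed $s$. This gives

$$
\hat{\mathcal M}(p)=\frac{e^{-b^2}}{\sqrt\pi}\int_{\sqrt p}^bdy\left[\frac{b^2}{y^2}+\frac{b-y}{2y^3}\right]=\tau\,e^{-T^2-p-2T\sqrt p}\left[1+\frac T{\sqrt p}+\frac T{4p(\sqrt p+T)}\right].
$$

The factor $e^{-p}$ shifts $U$ to $\xi=U-1$. We use the tabulated inverse transforms [17]

$$
e^{-2T\sqrt p}\to\frac{T\,e^{-T^2/\xi}}{\sqrt\pi\,\xi^{3/2}},\qquad\frac{e^{-2T\sqrt p}}{\sqrt p}\to\frac{e^{-T^2/\xi}}{\sqrt{\pi\xi}},
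$$

$$
\frac{T\,e^{-2T\sqrt p}}{p(\sqrt p+T)}\to e^{-T^2/\xi}\left[\mathcal E\!\left(\frac T{\sqrt\xi}\right)-\mathcal E\!\left(\frac{T(1+\xi)}{\sqrt\xi}\right)\right].
$$

Dividing by $\mathcal G_\tau(U|1)=\tau\,\xi^{-3/2}e^{-T^2-T^2/\xi}$ gives

$$
\frac{\mathcal M}{\mathcal G_\tau}=\tau(1+\xi)+\frac{\xi^{3/2}}4\left[\mathcal E\!\left(\frac T{\sqrt\xi}\right)-\mathcal E\!\left(\frac{T(1+\xi)}{\sqrt\xi}\right)\right].
$$

Substituting $\xi=(1-x)/x$ proves Result 6. ∎

## References

[1] R. Baier, Yu. L. Dokshitzer, A. H. Mueller, S. Peigné and D. Schiff, Nucl. Phys. B 483 (1997) 291; B. G. Zakharov, JETP Lett. 63 (1996) 952.

[2] J.-P. Blaizot, F. Dominguez, E. Iancu and Y. Mehtar-Tani, *Probabilistic picture for medium-induced jet evolution*, JHEP 06 (2014) 075, arXiv:1311.5823.

[3] J.-P. Blaizot, E. Iancu and Y. Mehtar-Tani, Phys. Rev. Lett. 111 (2013) 052001.

[4] J.-P. Blaizot, Y. Mehtar-Tani and M. A. C. Torres, *Angular structure of the in-medium QCD cascade*, arXiv:1407.0326.

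[5] J.-P. Blaizot, L. Fister and Y. Mehtar-Tani, *Angular distribution of medium-induced QCD cascades*, arXiv:1409.6202.

[6] A. Kurkela and U. A. Wiedemann, *Picturing perturbative parton cascades in QCD matter*, arXiv:1407.0293.

[7] E. Blanco, K. Kutak, W. Płaczek, M. Rohrmoser and R. Straka, *Medium induced QCD cascades: broadening and rescattering during branching*, arXiv:2009.03876.

[8] K. Kutak, W. Płaczek and R. Straka, *Solutions of evolution equations for medium-induced QCD cascades*, arXiv:1811.06390.

[9] E. Blanco, K. Kutak, W. Płaczek, M. Rohrmoser and K. Tywoniuk, *System of evolution equations for quark and gluon jet quenching with broadening*, arXiv:2109.05918.

[10] M. Rohrmoser, *The TMDICE Monte Carlo shower program and algorithm for jet-fragmentation via coherent medium induced radiations and scattering*, arXiv:2111.00323.

[11] S. P. Adhya, K. Kutak, W. Płaczek, M. Rohrmoser and K. Tywoniuk, *Transverse momentum broadening of medium-induced cascades in expanding media*, arXiv:2211.15803.

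[12] B. Wu, JHEP 10 (2011) 029; T. Liou, A. H. Mueller and B. Wu, Nucl. Phys. A 916 (2013) 102.

[13] J.-P. Blaizot and Y. Mehtar-Tani, arXiv:1403.2323 and arXiv:1503.05958; E. Iancu, arXiv:1403.1996.

[14] G. Molière, Z. Naturforsch. A 3 (1948) 78; H. A. Bethe, Phys. Rev. 89 (1953) 1256; J. Barata, Y. Mehtar-Tani, A. Soto-Ontoso and K. Tywoniuk, arXiv:2009.13667.

[15] C. Andres and F. Dominguez, arXiv:2603.27846; M. Leitão, J. G. Milhano and A. Soto-Ontoso, arXiv:2606.26039.

[16] J. Bertoin and M. Yor, *Exponential functionals of Lévy processes*, Probab. Surveys 2 (2005) 191.

[17] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, Section 29.3.
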